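# Horton's and Tokunaga's laws follow from scale invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Horton's and Tokunaga's laws for an infinite-dimensional class of random binary trees whose definition makes no reference to orders or pruning: Markov branching trees with an asymptotically scale-invariant splitting rule. The constants depend only on the limiting rule. For Kingman's coalescent this proves the ratio and strong Horton laws conjectured by Kovchegov and Zaliapin. It also gives the expected Horton–Strahler order of a random binary search tree up to $o(1)$. Finally, it explains how Tokunaga parameters with $\mathsf a\ne\mathsf c-1$ arise. In Aldous's beta-splitting family, $\mathsf a=\mathsf c-1$ holds only for the uniform tree, and a Hack exponent above $1/2$ forces $\mathsf a<\mathsf c-1$, as observed in rivers.

## 1. Introduction

In a finite rooted binary tree, give each leaf order 1. Give a vertex whose children have orders $i,j$ the order $\max(i,j)+\mathbf 1_{i=j}$. A *branch* is a maximal path of vertices of equal order. Let $N_k$ be the number of branches of order $k$. For $i<j$, let $N_{i,j}$ be the number of vertices whose children have orders $i$ and $j$. River networks and many other natural trees obey

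$$N_k/N_{k+1}\approx R\quad\text{(Horton)},\qquad N_{k,k+d}/N_{k+d}\approx \mathsf a\,\mathsf c^{d-1}\quad\text{(Tokunaga)}.$$

The central question of the subject is why these laws appear [KZF].

### Previous results

* The uniform binary tree satisfies both laws with $(R,\mathsf a,\mathsf c)=(4,1,2)$. Its expected order is $\log_4n$ plus a periodic term [FRV, Ke]. Much is known for critical Galton–Watson trees [BWW, BDR, Kh].
* The general theory [KZ16, KZ20, KZF] derives Horton laws after assuming invariance under pruning. The laws also hold in recursive replacement networks [VG].
* Within one prune-invariant family, Kovchegov and Zaliapin [KZ18] showed that time invariance is equivalent to Tokunaga's law with $\mathsf a=\mathsf c-1$. Rivers have $\mathsf a\approx1.1$ and $\mathsf c\approx2.6$. They left open the problem of justifying the law with $\mathsf a\neq\mathsf c-1$.
* For Kingman's coalescent tree with $n$ leaves, they proved that the limits $\mathcal N_k=\lim_n N_k/n$ exist in probability and that $\mathcal N_k^{-1/k}\to R\in[2,4]$ [KZ17]. Numerically $R=3.043827\ldots$. They conjectured that $\mathcal N_k/\mathcal N_{k+1}$ and $R^k\mathcal N_k$ converge, and suggested an asymptotic Tokunaga law. See also the open problems in [KZ20].
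* For the order of a random binary search tree, Kruszewski [Kr] proved the upper bound $(1+o(1))\log_3n$ in probability.

### The model

For $n\ge2$, let $q_n$ be a probability distribution on $\{1,\dots,n-1\}$ with $q_n(i)=q_n(n-i)$. The *Markov branching tree* $\mathbf t_n$ [A] is a single leaf if $n=1$. Otherwise, draw $I$ from $q_n$ and join independent copies of $\mathbf t_I$ and $\mathbf t_{n-I}$ at a new root. Let

$$f(z)=h(z)\,\big(z(1-z)\big)^\beta ,\qquad \beta>-2,$$

where $h:[0,1]\to(0,\infty)$ is Lipschitz and $h(z)=h(1-z)$. Our assumption is the following form of scale invariance, a local version of the kind of hypothesis used in [HM].

**(H)** There are numbers $\lambda_n>0$ and a real sequence $e(i)\to0$ such that
$$\left|\frac{2n\lambda_nq_n(i)}{f(i/n)}-1\right|\le e(i)\qquad(1\le i\le n/2).$$

We write **(H+)** if in addition $e(i)=O(i^{-\delta})$ for some $\delta>0$. The following models satisfy (H+), by Stirling's formula.

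* Aldous's beta-splitting trees [A], for every $\beta>-2$. Here $q_n(i)\propto\frac{\Gamma(i+\beta+1)\Gamma(n-i+\beta+1)}{i!\,(n-i)!}$ and $h=1$. The case $\beta=-3/2$ is the uniform tree. The case $\beta=0$ is the shape of Kingman's coalescent, the Yule tree, the random binary search tree and the level-set tree of white noise [A, KZ17].
* Ford's alpha model [Fo] with parameter $\alpha\in(0,1)$. Here $\beta=-1-\alpha$.

### Results

Let $S_n$ be the order of the root of $\mathbf t_n$, and let $M_k=\min\{n:\mathbb P(S_n\ge k)\ge1/2\}$. All counts refer to $\mathbf t_n$.

**Theorem 1.** Assume (H). There are constants $R>2$ and $\kappa>0$ and an increasing homeomorphism $\Phi:(0,\infty)\to(0,1)$, depending only on $f$, with the following properties. In (b)–(d), limits are taken as $k\to\infty$ and $n/M_k\to\infty$.

**(a) Order.** As $k\to\infty$, $M_{k+1}/M_k\to R$ and $\sup_n|\mathbb P(S_n\ge k)-\Phi(n/M_k)|\to0$.

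**(b) Horton's law.** $M_kN_k/n\to\kappa$ in $L^1$. Hence $N_k/N_{k+1}\to R$ in probability.

**(c) Tokunaga's law.** For each $d\ge1$, $N_{k,k+d}/N_{k+d}\to T_d$ in probability, and the ratio of expectations has the same limit. With $\mathsf c=R^{-\beta-1}$,

$$T_d=\frac2R\,\mathsf c^{\,d}\,\frac{J(R^{-d})}{J(1)}=\mathsf a\,\mathsf c^{\,d-1}\big(1+O(R^{-d})\big),\qquad \mathsf a=\frac{2\mathsf c}R\frac{J(0)}{J(1)}>0. \tag{1}$$

Here, with $\Psi(x)=\Phi(x)-\Phi(x/R)$,

$$J(\varepsilon)=\int_0^\infty\!\!\int_0^\infty\Psi(s)\Psi(t)(st)^\beta\, h\Big(\frac{\varepsilon t}{s+\varepsilon t}\Big)(s+\varepsilon t)^{-3-2\beta}\,ds\,dt .$$

Moreover,
$$R=2+\sum_{d\ge1}T_dR^{1-d}. \tag{2}$$

**(d) Horton's law of lengths.** Suppose $\beta<-1$ and $\lambda_nn^{\beta+1}$ has a finite positive limit. Then $L_k=\mathbb E\#\{\text{vertices of order }k\}/\mathbb EN_k$ satisfies $L_{k+1}/L_k\to\mathsf c$.

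**(e) Strong law.** Under (H+), $M_kR^{-k}$ has a finite positive limit. There is a continuous function $\chi$ of period 1 such that
$$\mathbb ES_n=\log_Rn+\chi(\log_Rn)+o(1).$$

**Corollary 2.** For Kingman's coalescent, $R^k\mathcal N_k$ has a finite positive limit, and so $\mathcal N_k/\mathcal N_{k+1}\to R$. Tokunaga's law (1) holds with $\mathsf c=1/R$.

**Corollary 3.** For beta-splitting trees, each of the numbers
$$\mathsf a-(\mathsf c-1),\qquad \mathsf a-\frac{2\mathsf c}{\mathsf c+2},\qquad R-(\mathsf c+2)$$
has the sign of $\beta+3/2$.

For $\beta<-1$, distances in a beta-splitting tree grow like $n^{-\beta-1}$ [A]. Thus $-\beta-1$ plays the role of Hack's exponent, which is about $0.6$ for rivers. When this exponent exceeds $1/2$, the value $\mathsf c=2.6$ forces $\mathsf a<1.131$. The relation $\mathsf a=\mathsf c-1$ gives $1.6$, and the observed value is about $1.1$. This comparison is only indicative, since our $\mathsf a$ is an asymptotic amplitude and the empirical one is fitted. We do not treat spatially constrained networks, and we give no closed form for $R$ in general.

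### Method

As $k$ grows, $\mathbb P(S_n\ge k)$ moves like a front in the variable $\log n$. We show that its limits are translates of a single travelling wave, and then count branches by renewal theory. We adapt the sliding method [BN, BH], doubling of variables [CIL], the squeezing argument of Fife and McLeod [FM], the tagged fragment [B], and Feller's proof of the renewal theorem [Fe].

## 2. The recursion

The letters $c,C$ denote positive constants that may change from line to line. They are unrelated to $\mathsf c$.

At the root of $\mathbf t_n$, let $B=\min(I,n-I)$ and $A=n-B$. Put

$$w_n(i)=\lambda_n\mathbb P(B=i),\qquad \nu_n=\sum_iw_n(i)\delta_{i/n},\qquad\nu=f(z)\,dz\ \text{ on }(0,\tfrac12].$$

Hypothesis (H) gives, for some $i_0$ and all $i\le n/2$,

$$c\,n^{-1}(i/n)^\beta\,\mathbf 1_{i\ge i_0}\le w_n(i)\le Cn^{-1}(i/n)^\beta. \tag{3}$$

It also gives
$$\varepsilon_n:=\sum_{i\le n/2}\frac in\Big|w_n(i)-\frac{f(i/n)}n\Big|\to0 .$$
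Hence $z\nu_n\to z\nu$ weakly, and $c\le\int z\,d\nu_n\le C$ for all $n\ge2$.

A *pair* $(u,v)$ consists of functions with $0\le v\le u\le1$. Given $x$ and $z\le 1/2$, we also write $A=x(1-z)$ and $B=xz$. Set

$$\begin{aligned}Q[u,v](x,z)&=u(A)u(B)+v(A)(1-u(B))+v(B)(1-u(A))-v(x)\\&=v(A)-v(x)+\big\{(u-v)(A)\,u(B)+v(B)(1-u(A))\big\}.\end{aligned}\tag{4}$$

The term in braces lies in $[0,2u(B)]$.

Let $u_k(n)=\mathbb P(S_n\ge k)$. The root has order at least $k+1$ exactly when both children have order at least $k$, or one has order at least $k+1$ and the other has order below $k$. Therefore

$$\int Q[u_k,u_{k+1}](n,z)\,\nu_n(dz)=0\qquad(n\ge2).\tag{5}$$

For two pairs, put $\bar u=(u+\tilde u)/2$, $\bar v=(v+\tilde v)/2$ and $\bar p=\bar u-\bar v\ge0$. Expanding gives
$$Q[u,v]-Q[\tilde u,\tilde v]=\mathcal L[u-\tilde u,v-\tilde v],$$
where

$$\mathcal L[D,F]=F(A)(1-\bar u(B))+F(B)(1-\bar u(A))-F(x)+D(A)\bar p(B)+D(B)\bar p(A).\tag{6}$$

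All coefficients except that of $F(x)$ are nonnegative. In particular $Q$ is *monotone*: if $u\le\tilde u$, $v\le\tilde v$ and $v(x)=\tilde v(x)$, then $Q[u,v](x,z)\le Q[\tilde u,\tilde v](x,z)$.

## 3. A priori estimates

**Lemma 4.** There are a nondecreasing sequence $m_k$ and a number $\rho>2$ such that:

1. $c\rho^j\le m_{k+j}/m_k\le C^j$ for $j\ge0$;
2. $u_k(n)\le C_p(n/m_k)^p$ for every $p\geq 1$, and $1-u_k(n)\le Ce^{-cn/m_k}$;
3. $\liminf_k\inf_{n\ge\eta m_k}u_k(n)>0$ for every $\eta>0$.

*Proof.* We use two comparison principles.

*Lower comparison.* Let $v,b$ take values in $[0,1]$, let $\gamma,\sigma\in(0,1]$, and let $K_1\ge1$. Suppose that for $K_1<n\le K_2$,
$$v(n)\ge\mathbb E[v(A)(1-b(B))+\gamma b(B)],\qquad\lambda_n\mathbb E\,b(B)\ge\sigma .$$
Then for these $n$,
$$v(n)\ge c\gamma\sigma(1-K_1/n).\tag{7}$$

To prove this, let $\ell(n)=c\gamma\sigma(n-K_1)/K_2$, which is at most $\gamma/2$ for $n\le K_2$. We have $v\ge\ell$ for $n\le K_1$. For larger $n$, induction gives
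$$v(n)\ge\ell(n)-c\gamma\sigma\,\mathbb EB/K_2+\tfrac\gamma2\mathbb E\,b(B)\ge\ell(n)$$
if $c$ is small, because $\lambda_n\mathbb EB\le Cn$. Since we may decrease $K_2$ to $n$, (7) follows.

*Upper comparison.* Suppose $\mathbb E[u_k(A)u_k(B)]\le\gamma\,\mathbb E[n^{2p}-A^{2p}-B^{2p}]$ for $2\le n\le n_0$, where now $\gamma>0$ is arbitrary. Then
$$u_{k+1}(n)\le\gamma n^{2p}\qquad(n\le n_0).\tag{8}$$
This follows by induction from $u_{k+1}(n)\le\mathbb E[u_k(A)u_k(B)+u_{k+1}(A)+u_{k+1}(B)]$.

*Step 1: the right tail.* By (3) and induction, $u_k(n)>0$ for large $n$. Define
$$1/m_k=\max_n n^{-2}\sum_{i\le n}u_k(i),$$
and let $K$ attain the maximum. Then $2^{k-1}\le K\le m_k$, and
$$\sum_{K/2<i\le K}u_k(i)\ge\tfrac34K^2/m_k.$$
Let $k$ be large. Apply (7) with $v=b=u_k$, $\gamma=1$, $K_1=2K$ and $K_2=16K$. By (3) we may take $\sigma=cK/m_k$. This gives $u_k\ge c_1K/m_k$ on $[4K,16K]$, with $c_1\le1$.

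For $n>16K$, (3) gives $\mathbb E[B;B<4K]\le\frac14\Gamma K\,\mathbb P(4K\le B\le8K)$ for some constant $\Gamma$. Put $\theta=c_1/((16+\Gamma)m_k)$ and $g=1-u_k$. We claim that
$$g(n)\le e^{-\theta(n+\Gamma K)}\qquad(n\ge4K).$$
We have proved this up to $16K$. For larger $n$, use induction and $g(n)\le\mathbb E[g(A)g(B)]$. It suffices to observe that
$$\mathbb E\big[e^{\theta B}\mathbf 1_{B<4K}+e^{-\theta\Gamma K}\mathbf 1_{B\ge4K}\big]\le1+2\theta\,\mathbb E[B;B<4K]-\tfrac12\theta\Gamma K\,\mathbb P(B\ge4K)\le1.$$
This proves the exponential bound for large $k$. The remaining $k$ follow by monotonicity in $k$.

*Step 2: raising the order.* Fix $\eta>0$. Suppose $u_k\ge\gamma$ on $[K,\infty)$, where $K$ is now any sufficiently large number. Apply (7) with $v=u_{k+1}$, $b=u_k$ and $K_1=(2+\eta)K$. We may take $\sigma=c_\eta\gamma$, since $\nu_n([\frac1{2+\eta},\frac12])\ge c_\eta$. Thus
$$u_{k+1}\ge c_\eta\gamma^2\quad\text{on }[(2+2\eta)K,\infty).\tag{9}$$
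By Step 1, $u_k\ge1/2$ on $[Cm_k,\infty)$. So (9) gives $m_{k+1}\le Cm_k$.

*Step 3: the left tail.* Let $X_k=\sup_nu_k(n)/n$. Summing (3) over dyadic blocks, and using $\beta>-2$ and the definition of $m_k$, gives $\lambda_n\mathbb Eu_k(B)\le Cn/m_k$. Hence
$$\mathbb E[u_k(A)u_k(B)]\le CX_km_k^{-1}\mathbb E[2AB].$$
By (8) and $u\le\sqrt u$, we get $X_{k+1}m_{k+1}\le C(X_km_k)^{1/2}$. So $X_km_k$ is bounded, which is the case $p=1$ of part 2. For integer $p$ we have $(AB)^p\le n^{2p}-A^{2p}-B^{2p}$, so (8) takes us from $p$ to $2p$. This proves part 2.

*Step 4: growth faster than $2^k$.* As $p\to\infty$, $\int(4z(1-z))^p\,d\nu\to0$. So there are an integer $p$ and $\rho>2$ with
$$\int(z(1-z))^p\,d\nu<\rho^{-2p}\int\big(1-z^{2p}-(1-z)^{2p}\big)\,d\nu .$$
The same inequality holds for $\nu_n$ when $n$ is large. Let $Y_k=\sup_nu_k(n)^{1/p}/n$. Since $u_k$ vanishes below $2^{k-1}$, (8) gives $u_{k+1}(n)\le(Y_kn/\rho)^{2p}$ for large $k$. Thus $Y_{k+1}\le Y_k/\rho$. By part 2, $Y_k\asymp1/m_k$, and part 1 follows.

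Finally, choose $\rho'\in(2,\rho)$. Start from $u_{k-j}\ge1/2$ on $[Cm_{k-j},\infty)$ and apply (9) $j$ times. For large $k$ this gives $u_k\ge c_j$ on $[C(\rho'/\rho)^jm_k,\infty)$, which proves part 3. ∎

**Lemma 5 (equicontinuity).** Let
$$\omega_\Gamma=\limsup_k\ \sup_{n,n'}\big[u_k(n)-u_k(n')-\Gamma|\log(n/n')|\big].$$
Then $\omega_\Gamma\to0$ as $\Gamma\to\infty$.

*Proof.* Suppose $\omega_\Gamma\downarrow\omega>0$. For each $\Gamma\ge1$, let $k\to\infty$ along a sequence on which the supremum for $u_{k+1}$ tends to $\omega_\Gamma$. By Lemma 4, this supremum is attained at some $(n,n')$ with $n,n'\asymp m_k$, uniformly in $\Gamma$.

Write $u=u_k$, $v=u_{k+1}$, $r=|\log(n/n')|$ and $\Delta=v(n)-v(n')$. Below, $o(1)$ refers to letting $k\to\infty$ and then $\Gamma\to\infty$. Using $(n,n')$ in the supremum with parameter $\Gamma/2$ shows that $\limsup_k\Gamma r\le2(\omega_{\Gamma/2}-\omega_\Gamma)$. Hence $\Gamma r=o(1)$ and $\Delta=\omega+o(1)$.

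Put $Q_n(i)=Q[u,v](n,i/n)$. Maximality, (4) and Lemma 4 give
$$Q_n(i)\le C\Gamma i/n,\qquad Q_{n'}(i)\ge-C\Gamma i/n.$$
Since $|zf'(z)|\le Cz^\beta$ on $(0,1/2]$, we also have
$$\sum_i(i/n)|w_n(i)-w_{n'}(i)|\le C(\varepsilon_n+\varepsilon_{n'}+r).$$
Let $w=\min(w_n,w_{n'})$. Subtracting the equations (5) at $n$ and $n'$ therefore yields
$$\sum_iw(i)\big(Q_n(i)-Q_{n'}(i)\big)\ge-o(1).\tag{10}$$

On the other hand,
$$Q_n(i)-Q_{n'}(i)=[v(n-i)-v(n'-i)](1-u(i))+[u(n-i)-u(n'-i)](u(i)-v(i))-\Delta .$$
We have $|\log\frac{n-i}{n'-i}|\le r(1+Ci/n)$. By maximality, the first bracket is at most $\Delta+o(1)i/n$. By the definition of $\omega_\Gamma$, the second is at most $\Delta+o(1)$. Since $u(i)\le Ci/n$,
$$Q_n(i)-Q_{n'}(i)\le-\Delta v(i)+o(1)\,i/n .$$
So (10) gives $\sum_i w(i)v(i)=o(1)$. This contradicts (3) and part 3 of Lemma 4. ∎

## 4. The limiting equation

Extend $u_k$ by $u_k(x)=u_k(\lceil x\rceil)$. By Lemmas 4 and 5 and the Arzelà–Ascoli theorem, every sequence $k\to\infty$ has a subsequence along which, for each $j\in\mathbb Z$,
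$$m_{k+j}/m_k\to\mu_j,\qquad u_{k+j}(m_kx)\to U_j(x)\ \text{ uniformly in }x>0,$$
with $U_j$ continuous. Let $\mathcal X$ be the set of all such limits $(U,\mu)$. It is compact in the product topology. It is also invariant under the *shifts*
$$(U_j,\mu_j)_j\mapsto\big(U_{i+j}(\mu_i\,\cdot),\ \mu_{i+j}/\mu_i\big)_j,\qquad i\in\mathbb Z .$$

The measure $\nu$ may be infinite, so we interpret the limit of (5) in the viscosity sense. Call $x$ an *upper point* of $v$ if, for some $\Gamma$,
$$v(y)\le v(x)+\Gamma|\log(y/x)|\quad\text{for all }y>0.$$
A *lower point* of $v$ is an upper point of $-v$.

Consider a continuous pair with $u(x)=O(x)$ at $0$. It is a *subsolution* if $\int Q[u,v](x,z)\,d\nu\ge0$ at all upper points of $v$. It is a *supersolution* if the reverse inequality holds at all lower points, and a *solution* if it is both. The integrals are well defined in $[-\infty,\infty]$, since $Q\le Cz$ at upper points and $Q\ge-Cz$ at lower points. These notions are invariant under dilation of $x$.

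A *front* with scales $(\mu_j)_{j\in\mathbb Z}$ is a sequence of continuous functions $1>U_j\ge U_{j+1}>0$ such that:

* $\mu_0=1$, $1\le\mu_{j+1}/\mu_j\le C$, and $\mu_j\to0$ as $j\to-\infty$;
* $U_j(x)\le C(x/\mu_j)^3$ and $1-U_j(x)\le Ce^{-cx/\mu_j}$;
* $U_j-U_{j+1}$ does not vanish identically near $0$.

**Lemma 6.**

1. Every element of $\mathcal X$ is a front, with uniform constants, and each of its pairs $(U_j,U_{j+1})$ is a solution.
2. If $(u,v)$ is a subsolution and $(\tilde u,\tilde v)$ is a supersolution, then $\int\mathcal L[u-\tilde u,v-\tilde v]\,d\nu\ge0$ at every upper point of $v-\tilde v$.

*Proof.* (1) Let $x$ be an upper point of $U_{j+1}$ with constant $\Gamma$. Choose $n$ to maximize $u_{k+j+1}(n)-(\Gamma+1)|\log(n/(m_kx))|$. Along the defining subsequence, $n/m_k\to x$. At this $n$ the integrand of (5) is at most $Cz$. Passing to the limit gives
$$\int_\eta^{1/2}Q[U_j,U_{j+1}](x,z)\,d\nu+C\int_0^\eta z\,d\nu\ge0 .$$
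Now let $\eta\to0$. Lower points are treated in the same way.

Lemma 4 gives $U_j>0$ and the first two conditions on a front. Write $(u,v)=(U_j,U_{j+1})$. If $v$ takes the value 1, let $x$ be the first point where it does. This is an upper point, and there
$$Q=-(1-v(A))(1-u(B))-(1-u(A))(u-v)(B).$$
This is nonpositive, and negative for small $z$, which is a contradiction.

Finally, let $X=\sup_{y\le x}u(y)/y>0$. The limit of (8) with $p=1$ gives $v(y)\le X^2y^2/2$ for $y\le x$. If $u=v$ on $(0,x]$, then $xX\ge2$. This fails for small $x$.

(2) Let $x$ be an upper point of $v-\tilde v$ with constant $\Gamma$. Let $(y,y')$ maximize
$$v(y)-\tilde v(y')-(\Gamma+1)|\log(y/x)|-\Gamma'|\log(y/y')|.$$
Then $y$ is an upper point of $v$ and $y'$ is a lower point of $\tilde v$. So $Q[u,v](y,z)-Q[\tilde u,\tilde v](y',z)$ has nonnegative integral. Comparing with the point $((1-z)y,(1-z)y')$ bounds this integrand above by $Cz$, uniformly in $\Gamma'\ge1$. As $\Gamma'\to\infty$, both $y$ and $y'$ tend to $x$. Fatou's lemma finishes the proof. ∎

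The next lemma says that perturbations away from the front decay. Put $W_p(x)=\min(x,1)^p$.

**Lemma 7.** Let $p\in\{2,3\}$ and $1\le m'/m\le C_0$. Suppose the coefficients in (6) satisfy
$$\bar u(x)\le C_0(x/m)^3,\qquad 1-\bar v(x)\le C_0e^{-x/(C_0m)}.$$
There are $L,c,C$ and $\theta_0<1$, independent of $m,m',\bar u,\bar v$, such that for $\theta\in[\theta_0,1]$,
$$\int\mathcal L\big[\theta^{-1}W_p(\cdot/m),W_p(\cdot/m')\big](x,z)\,d\nu\le-c\,W_p(x/m')+C\,\mathbf 1_{[1/L,L]}(x/m).$$
If $m\ge1$, the same holds at $x=n\ge2$ with $\nu_n$ in place of $\nu$.

*Proof.* Put $y=x/m$ and take $\theta\ge1/2$. The integrand is always at most $Cy^2z^2$. This handles any fixed window $[1/L,L]$.

For $y\le1$, use $(1-z)^p+z^p-1\le-z$. The integrand is at most $W_p(x/m')\,z\,(-1+Cy^3)$, which suffices for small $y$.

For large $y$, both weights equal 1 at $A$ and at $x$. The integrand is then at most
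$$-\bar v(B)+C(\theta^{-1}-1+e^{-cy})\,W_p(yz).$$
Choose $L_0\ge i_0$ such that $\bar v\ge1/2$ on $[L_0m,\infty)$. For $y\ge4L_0$, put $Z=\nu([L_0/y,1/2])\ge c$. Then $\int\bar v(B)\,d\nu\ge Z/2$. Also
$$\int_{z<L_0/y}W_p(yz)\,d\nu\le Cy^{-\beta-1}\le C\nu([L_0/y,2L_0/y]),$$
so $\int W_p(yz)\,d\nu\le CZ$. Taking $\theta_0$ close to 1 and $L$ large makes the total at most $-Z/4$. By (3), all these estimates hold for $\nu_n$ as well. ∎

## 5. Every limit is the same travelling wave

**Lemma 8 (sliding).** Let $\mathcal Y$ be a nonempty, compact, shift-invariant set of triples $(U,\tilde U,\mu)$. Suppose $U$ and $\tilde U$ are fronts with scales $\mu$ and uniform constants. Suppose the pairs of $U$ are subsolutions and those of $\tilde U$ are supersolutions. Then there is $s>0$ such that:

* $U_j(x)\le\tilde U_j(s'x)$ for all $s'\ge s$, all $j,x$ and all triples;
* for some triple, $U_j(x)=\tilde U_j(sx)$ for all $j,x$.

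*Proof.* Call $s$ *good* if $U_j\le\tilde U_j(s\,\cdot)$ for all $j$ and all triples. Choose $s_0>0$ such that no $s\le2s_0$ is good.

*Claim.* There is $L$ such that $s\ge s_0$ is good whenever $U_1\le\tilde U_1(s\,\cdot)$ on $[1/L,L]$ for all triples.

Put $V_j=\min(U_j,\tilde U_j(s\,\cdot))$. The averages of $U$ and $V$ satisfy the hypotheses of Lemma 7 with $m=\mu_j$ and $m'=\mu_{j+1}$, uniformly in $s\ge s_0$. Take $L$ and $\theta<1$ from that lemma. The numbers
$$\sigma_j=\sup_x\,(U_j-V_j)(x)/W_2(x/\mu_j)$$
are bounded in $j$.

Suppose $\sigma_{j+1}>0$. By the tail bounds, it is attained at some $x$. By shift invariance, $x/\mu_j\notin[1/L,L]$. The point $x$ is an upper point of $U_{j+1}-\tilde U_{j+1}(s\,\cdot)$, and $V_{j+1}(x)=\tilde U_{j+1}(sx)$. Lemma 6 and the monotonicity of $Q$ give
$$0\le\int\big(Q[U_j,U_{j+1}]-Q[V_j,V_{j+1}]\big)(x,z)\,d\nu .$$
If $\sigma_j\le\sigma_{j+1}/\theta$, then (6) and Lemma 7 make this integral negative. Hence $\sigma_{j+1}\le\theta\sigma_j$ for all $j\in\mathbb Z$. Boundedness forces $\sigma_j=0$, which proves the claim.

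By compactness, $U_1$ is uniformly bounded away from 1 on $[1/L,L]$. So all large $s$ are good. Let $s\ge2s_0$ be the least number such that every $s'\ge s$ is good. If $U_1<\tilde U_1(s\,\cdot)$ on $[1/L,L]$ for every triple, then compactness and the claim would let us decrease $s$. So for some triple, the functions $F_j=\tilde U_j(s\,\cdot)-U_j\ge0$ satisfy $F_1(x_0)=0$ at some $x_0$.

Suppose $F_{j+1}(x)=0$. Then $x$ is an upper point of $-F_{j+1}$, so $\int\mathcal L[F_j,F_{j+1}](x,z)\,d\nu\le0$. Every term of (6) is nonnegative and continuous, so every term vanishes. Since $\bar u<1$, we get $F_{j+1}=0$ on $(0,x]$.

Repeat this argument at each point of $(0,x]$. It gives $F_j(a)\bar p(b)=0$ whenever $a+b\le x$. Since $\bar p(b)>0$ for arbitrarily small $b$, we get $F_j=0$ on $(0,x]$.

Thus $F_j=0$ on $(0,x_0]$ for all $j\le1$. Shift by $i\to-\infty$ and take a limit in $\mathcal Y$. Since $x_0/\mu_i\to\infty$, the limiting triple has equality everywhere. ∎

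**Proposition 9.** There are $R>2$ and a nondecreasing function $\Phi$, depending only on $f$, such that each element of $\mathcal X$ has the form $U_j(x)=\Phi(sx/R^j)$ for some $s>0$.

*Proof.* Apply Lemma 8 to the triples $(U,U,\mu)$ with $(U,\mu)\in\mathcal X$. Equality forces $s=1$, because $U_0$ has limits 0 and 1. Hence every $U_j$ is nondecreasing.

Next apply it to $(U_j)_j$ and $(U_{j+1})_j$, in both orders. We obtain numbers $R_\pm$ such that
$$U_{j+1}(R_-x)\le U_j(x)\le U_{j+1}(R_+x)\tag{11}$$
throughout $\mathcal X$. Each inequality is an identity for some element of $\mathcal X$. Such an element is a *wave*: $U_j(x)=\Phi(x/R^j)$, with $R=R_-$ or $R=R_+$. For a wave, the tail bounds give $R^j\asymp\mu_j$, so $R\ge\rho>2$.

Let $(\Phi,R)$ and $(\tilde\Phi,\tilde R)$ be two waves with $R\le\tilde R$. They may come from different splitting rules with the same $f$. Put
$$U_j(x)=\Phi(x/\tilde R^j),\qquad U_j^\flat(x)=U_{j+1}(Rx)\le U_j(x).$$
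The pair $(U_j^\flat,U_{j+1})$ is a solution. By monotonicity, $(U_j,U_{j+1})$ is a subsolution. Apply Lemma 8 to the single triple consisting of $U$, the wave $(\tilde\Phi,\tilde R)$ and the scales $\tilde R^j$. It gives $\Phi=\tilde\Phi(s\,\cdot)$.

Consequently $(U_0,U_1)$ and $(U_0^\flat,U_1)$ are both solutions. Put $D=U_0-U_0^\flat\ge0$. Lemma 6 gives $D(A)\bar p(B)=0$ for all $x,z$, where $\bar p\ge D/2$. Taking $z=1/2$ gives $D=0$, and hence $R=\tilde R$.

So the wave is unique up to dilation. In particular $R_-=R_+$, and (11) shows that every element of $\mathcal X$ is a wave. ∎

**Lemma 10.** For $0<t\le1$, put $D_t(x)=\Phi(e^tx)-\Phi(x)$. Then $D_t\le Ct\,W_3$. For every $L>1$, we have $D_t\ge c_Lt$ on $[1/L,L]$.

*Proof.* We have $D_t\ge0$ and $\int D_t(x)\,dx/x=t$. Apply Lemma 6 to the solution $(\Phi(R\,\cdot),\Phi)$ and its dilate by $e^t$. It shows that $\int\mathcal L[D_t(R\,\cdot),D_t]\,d\nu$ is nonnegative at upper points of $D_t$ and nonpositive at lower points.

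*Upper bound.* Since $\Phi(x)=O(x^4)$, the supremum $\sigma$ of $D_t/W_3$ is attained. A point $x$ where it is attained is an upper point of $D_t$. By Lemma 7, $x$ lies in a compact set independent of $t$. Splitting the integral at $z=\eta$ gives
$$0\le C\sigma\int_0^\eta z\,d\nu-\sigma W_3(x)\,\nu([\eta,\tfrac12])+C_\eta t .$$
For small fixed $\eta$, this yields $\sigma\le Ct$.

*Lower bound.* Fix a smooth $\varphi$ with $\mathbf 1_{[1/L,L]}\le\varphi\le\mathbf 1_{[1/(2L),2L]}$. Let $\sigma\ge0$ be the largest number with $D_t\ge\sigma\varphi$. Equality holds at some $x\in[1/(2L),2L]$, and this is a lower point of $D_t$. Choose $\eta$ with $\Phi(e\eta)<\Phi(1/(4L))$. Keeping only the first three terms of (6), we obtain
$$0\ge-C\sigma+c\int_\eta^{1/(4L)}D_t(y)\frac{dy}y\ge-C\sigma+ct\big(\Phi(1/(4L))-\Phi(e\eta)\big).$$
Thus $\sigma\ge c_Lt$. ∎

**Proof of Theorem 1(a).** By Lemma 10, $\Phi$ is strictly increasing. Normalize it by $\Phi(1)=1/2$. Along any subsequence with limit $U_j(x)=\Phi(sx/R^j)$, we have $M_k/m_k\to1/s$ and $M_{k+1}/m_k\to R/s$. Both assertions follow. ∎

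In particular $M_k\asymp m_k$, so the estimates of Lemma 4 hold with $M_k$ in place of $m_k$.

## 6. Proof of Theorem 1(e)

Assume (H+). Then $\varepsilon_n$ decays as a power of $n$. Estimating Riemann sums gives, for some $\delta\in(0,1]$,
$$\Big|\int G\,d\nu_n-\int G\,d\nu\Big|\le Cn^{-\delta}\operatorname{Lip}(G)\qquad\text{whenever }G(0)=0 .$$

Write $W=W_2$. For $b'>0$, consider the pair $(\tilde u,\tilde v)=(\Phi(R\,\cdot/b'),\Phi(\cdot/b'))$. By Lemma 10, every point is both an upper and a lower point of $\tilde v$. So $\int Q[\tilde u,\tilde v]\,d\nu=0$ everywhere.

We have $|y\Phi'(y)|\le CW_3(y)$ and $1-\Phi(y)\le Ce^{-cy}$. By (4), the function $z\mapsto Q[\tilde u,\tilde v](x,z)$ therefore has Lipschitz constant at most $CW_3(x/b')$. It vanishes at $z=0$. Hence
$$\Big|\int Q[\tilde u,\tilde v](n,z)\,d\nu_n\Big|\le Cn^{-\delta}W_3(n/b')\le C(b')^{-\delta}W(n/b').\tag{12}$$

We will choose, in this order, $\theta\in[R^{-\delta},1)$, a large $\Gamma$, an arbitrarily small $\sigma>0$, and a large $k_0$. We require $\sigma\le1/4$ and $\Gamma\sigma/(1-\theta)\le1/2$. For $k\ge k_0$, define
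$$\sigma_k=\sigma\theta^{k-k_0},\qquad b^\pm_{k_0}=M_{k_0},\qquad b^\pm_{k+1}=Re^{\mp\Gamma\sigma_k}b_k^\pm .$$
The ratios $(b_k^\pm)^{-\delta}/\sigma_{k+1}$ are uniformly small when $k_0$ is large. We prove by induction on $k$ that, for both signs and all $n$,
$$\pm\big(u_k(n)-\Phi(n/b_k^\pm)\big)\le\sigma_kW(n/b_k^\pm).\tag{13}$$

For $k=k_0$, this follows from part (a) and the cubic tail bound. Suppose it holds at $k$. Evaluating at $M_k$ and $M_k-1$ gives $b_k^\pm\asymp M_k$, with constants independent of our choices. So Lemma 7 applies below with a fixed $C_0$, and we take $\theta\ge\theta_0$.

Consider the upper sign. Put $b=b_k^+$, $b'=b_{k+1}^+$ and $t=\Gamma\sigma_k$, and let $\tilde u,\tilde v$ be as above. Then
$$u_k-\tilde u\le\sigma_kW(\cdot/b)-D_t(\cdot/b).$$
Let $n$ be the least integer at which the upper bound in (13) fails for $k+1$. Then $n\ge2$. From (5), (6), (12) and Lemma 7,
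$$-Cb^{-\delta}W(n/b')\le\sigma_{k+1}\big[-cW(n/b')+C\mathbf 1_{[1/L,L]}(n/b)\big]-\int D_t(A/b)\,\bar p(B)\,d\nu_n .$$

The last integral is nonnegative. If $n/b\in[1/L,L]$, it is at least $ct$, by Lemma 10 and $\bar p\ge(\tilde u-\tilde v)/2$. For large $\Gamma$ it therefore absorbs the indicator term. We are left with $c\sigma_{k+1}\le Cb^{-\delta}$, which is false for large $k_0$.

For the lower sign, take $b=b_k^-$ and $b'=b_{k+1}^-$. Then
$$\tilde u-u_k\le\sigma_kW(\cdot/b)-D_t(e^{-t}\,\cdot/b),$$
and the same argument applies. The case $n=1$ holds because $\Phi(1/b')\le C(b')^{-3}\le\sigma_{k+1}(b')^{-2}$. This proves (13).

Now take $n=M_k$ in (13). Since $u_k(M_k)\to1/2$,
$$\liminf_k M_k/b_k^+\ge1\ge\limsup_k M_k/b_k^- .$$
The sequences $b_k^\pm R^{-k}$ have finite positive limits, whose ratio is $e^{2\Gamma\sigma/(1-\theta)}$. Since $\sigma$ is arbitrarily small, $M_kR^{-k}$ tends to some $\zeta\in(0,\infty)$.

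Finally, part (a) and the tail bounds give
$$\mathbb ES_n=\sum_{k\ge1}u_k(n)=\sum_{k\ge1}\Phi\big(n/(\zeta R^k)\big)+o(1).$$
This is the stated expansion, with $\chi(t)=\sum_{k\in\mathbb Z}\big[\Phi(R^{t-k}/\zeta)-\mathbf 1_{k\le0}\big]-t$. ∎

## 7. Counting branches

In this section we assume only (H). We write $M=M_k$, and take limits along any sequence with $k\to\infty$ and $n/M\to\infty$.

### A renewal lemma

Follow the size of the subtree containing a uniformly chosen leaf, with a holding time of rate $\lambda_l$ at size $l\ge2$. This chain jumps from $l$ to $i$ at rate $w_l(i)\,i/l$, and to $l-i$ at rate $w_l(i)(l-i)/l$. It stops at 1. Let $G_n(l)$ be the expected time it spends at $l\geq 2$ when started from $n$. The expected number of vertices of $\mathbf t_n$ with $l$ descendant leaves is $(n/l)\lambda_lG_n(l)$.

The chain is decreasing, and it at least halves at rate $\int z\,d\nu_l\ge c$. Hence
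$$\sum_{2^j\le l<2^{j+1}}G_n(l)\le C\qquad(j\ge1).\tag{14}$$

Let $\Pi$ be the image of $(1-z)\nu$ under $z\mapsto-\log(1-z)$, plus the image of $z\nu$ under $z\mapsto-\log z$. Put $\bar\Pi(s)=\Pi((s,\infty))\mathbf 1_{s>0}$ and $H=\int\bar\Pi(s)\,ds<\infty$.

**Lemma 11.** The measures $\sum_lG_n(l)\,\delta_{\log(l/M)}$ converge vaguely to $dt/H$.

*Proof.* By (14), it suffices to identify a subsequential limit $G$. Such a limit has uniformly bounded mass on unit intervals.

Let $\psi$ be smooth, zero near $-\infty$ and constant near $+\infty$. Apply Dynkin's formula to $\psi(\log(l/M))$. With $t=\log(l/M)$, minus the generator applied to this function converges locally uniformly to
$$\int\big(\psi(t)-\psi(t-s)\big)\,\Pi(ds)=(\bar\Pi*\psi')(t).$$
Before the limit, it vanishes for $t$ below a fixed constant. By (3), it is $O(e^{-(\beta+2)t})$ for large $t$. So (14) lets us pass to the limit, and
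$$\int\bar\Pi*\psi'\,dG=\int\psi'(t)\,dt .$$

The measure $dt/H$ satisfies the same identity. Therefore, for each $\varphi\in C_c^\infty$, the bounded continuous function
$$s\mapsto\int\varphi(t-s)\,\big(G(dt)-dt/H\big)$$
is orthogonal to every translate of $\bar\Pi$.

The Fourier transform of $\bar\Pi$ equals $H$ at $0$. At $\xi\ne0$ it equals $(i\xi)^{-1}\int(e^{i\xi s}-1)\,\Pi(ds)$, which is nonzero because $\Pi$ has a positive density. Wiener's theorem [R, Ch. 9] states that the translates of an $L^1$ function with nowhere vanishing Fourier transform span a dense subspace of $L^1$. Hence $G=dt/H$. ∎

### Means

Suppose $V$ counts the internal vertices whose subtrees have a given property. Put $\tau(l)=\lambda_l\,\mathbb P(\mathbf t_l\text{ has the property})$ and $x=l/M$. Then
$$\frac Mn\,\mathbb EV=\sum_lG_n(l)\,\frac{\tau(l)}x .\tag{15}$$

For $d\ge0$, let $V_k^d$ count the vertices whose children have orders $k$ and $k+d$. Thus $V_k^0=N_{k+1}$, and $V_k^d=N_{k,k+d}$ for $d\ge1$. Fix $\alpha\in(0,1)$ with $\alpha+\beta>-1$. For these counts, (3) and Lemma 4 give
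$$\tau(l)\le\int u_k(lz)\,\nu_l(dz)\le C\min(x^2,x^\alpha).\tag{16}$$
By (14), the sum (15) is then bounded uniformly in $n$ and $k$, and its tails are uniformly small.

By part (a), for $d\ge1$ the function $\tau$ converges, locally uniformly in $x$, to
$$\tau_d(x)=\int_0^1\Psi(xz)\,\Psi\big(x(1-z)/R^d\big)f(z)\,dz .$$
For $d=0$, the limit $\tau_0$ is half of this expression. Lemma 11 now gives
$$\frac Mn\,\mathbb EV_k^d\to v_d:=\frac1H\int_0^\infty\tau_d(x)\,\frac{dx}{x^2}.$$
The substitution $s=x(1-z)/R^d$, $t=xz$ yields
$$v_0=\frac{J(1)}{2H},\qquad v_d=\Big(\frac{\mathsf c}R\Big)^d\,\frac{J(R^{-d})}H\quad(d\ge1).\tag{17}$$

### Concentration

For $k\ge2$, we have shown that $\mathbb EN_k(\mathbf t_l)\le Cl/M$ for all $l$. The count $N_k$ is additive over the two subtrees of the root, unless both have order $k-1$, in which case $N_k=1$. So $g(l)=\mathbb E[N_k(N_k-1)(\mathbf t_l)]$ satisfies
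$$g(l)\le\mathbb E[g(A)+g(B)+2C^2AB/M^2].$$
By induction, $g(l)\le C^2l^2/M^2$. Since $V_k^d\le N_k$,
$$\mathbb E\big[V_k^d(\mathbf t_l)^2\big]\le C(l/M+l^2/M^2).\tag{18}$$

Put $\Lambda=\sqrt{n/M}$. Call the maximal descendant subtrees with at most $\Lambda M$ leaves the *pieces*. Given their sizes, they are independent Markov branching trees. We need three estimates.

* By (14)–(16), the vertices outside the pieces contribute $O(\Lambda^{\alpha-1}n/M)$ to $\mathbb EV_k^d$.
* The expected fraction of leaves lying in pieces smaller than $\sqrt\Lambda M$ is the probability that the chain jumps from above $\Lambda M$ to below $\sqrt\Lambda M$. By (3) and (14), this is at most
$$C\sum_{l>\Lambda M}G_n(l)\,(\sqrt\Lambda M/l)^{\beta+2}\to0 .$$
* By (18), the conditional variance of the total count in the pieces is at most $C(1+\Lambda)n/M=o(n^2/M^2)$.

The means converge along every admissible sequence, so $M\,\mathbb EV_k^d(\mathbf t_l)/l\to v_d$ uniformly for $l\ge\sqrt\Lambda M$. Combining this with the three estimates gives
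$$MV_k^d/n\to v_d\quad\text{in }L^1 .$$

### Proof of Theorem 1(b)–(d)

Since $N_k=V_{k-1}^0$, part (b) holds with $\kappa=Rv_0$. The limit in part (c) is $T_d=R^dv_d/\kappa$. By (17), this is the first expression in (1).

The function $\Psi$ is positive and decays faster than any power at $0$ and at $\infty$. Hence $J$ is positive and Lipschitz on $[0,1]$. This gives the second expression in (1).

A branch of order $k$ ends by meeting another branch of order $k$, by meeting a branch of higher order, or at the root. Thus
$$N_k=2N_{k+1}+\sum_{d\ge1}V_k^d+\mathbf 1_{S_n=k}.$$
The count $\sum_{d\ge1}V_k^d$ also satisfies (16). Its function $\tau$ converges to $\sum_{d\ge1}\tau_d$, because $\sum_{d\ge1}\Psi(x/R^d)=\Phi(x/R)$. Taking means gives $\kappa=2\kappa/R+\sum_{d\ge1}v_d$, which is (2).

For part (d), apply (15) with $\tau(l)=\lambda_l\mathbb P(S_l=k)$. Then $M^{\beta+1}\tau(l)$ is at most $C\min(x^2,x^\alpha)$. It converges locally uniformly to a positive multiple of $x^{-\beta-1}\Psi(x)$. So $L_kM_k^{\beta+1}$ has a finite positive limit, and $L_{k+1}/L_k\to R^{-\beta-1}$. ∎

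## 8. Proofs of the corollaries

**Corollary 2.** Here $q_n(i)=1/(n-1)$, so $\beta=0$ and (H+) holds. Since $N_k/n\le1$, we have $\mathbb EN_k/n\to\mathcal N_k$ for each fixed $k$. Choose $n_k$ with $n_k/M_k\to\infty$ and $|\mathbb EN_k(\mathbf t_{n_k})/n_k-\mathcal N_k|=o(1/M_k)$. Part (b) gives $M_k\mathcal N_k\to\kappa$. Now apply parts (c) and (e). ∎

**Corollary 3.** Let $\beta<-3/2$. Since $h$ is constant, $J$ is strictly increasing. By (1),
$$\mathsf a\,\mathsf c^{d-1}<T_d<(2/R)\,\mathsf c^d .$$
Insert this in (2) and use $\mathsf c<R$:
$$\frac{\mathsf aR}{R-\mathsf c}<R-2<\frac{2\mathsf c}{R-\mathsf c}.$$
The right inequality says $R<\mathsf c+2$. The left says $\mathsf a<g$, where $g=(R-2)(R-\mathsf c)/R$.

We also have $R<\mathsf c^2$, because $-\beta-1>1/2$. The number $2\mathsf c$ always lies between $\mathsf c+2$ and $\mathsf c^2$, so $R<2\mathsf c$. The claim now follows from the identities
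$$g-(\mathsf c-1)=\frac{(R-1)(R-2\mathsf c)}R,\qquad g-\frac{2\mathsf c}{\mathsf c+2}=(R-\mathsf c-2)\Big(1-\frac{2\mathsf c}{R(\mathsf c+2)}\Big).$$

For $\beta>-3/2$, $J$ is strictly decreasing, and all the comparisons above reverse except $\mathsf c<R$. For $\beta=-3/2$ they become equalities. In that case $R=\mathsf c^2=\mathsf c+2$, which recovers the classical values $(R,\mathsf a,\mathsf c)=(4,1,2)$. ∎
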